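\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}\newcommand{\ff}{\mathfrak f}
\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}
\newcommand{\fo}{\mathfrak o}\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}\newcommand{\fr}{\mathfrak r}
\newcommand{\fx}{\mathfrak x}
\newcommand{\A}{\mathbb A}\newcommand{\R}{\mathbb R}\newcommand{\Q}{\mathbb Q}
\newcommand{\II}{\mathbb I}\newcommand{\JJ}{\mathbb J}
\newcommand{\cO}{\mathcal O}\newcommand{\cC}{\mathcal C}\newcommand{\cZ}{\mathcal Z}
\newcommand{\cG}{\mathcal G}\newcommand{\cN}{\mathcal N}\newcommand{\cF}{\mathcal F}
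\newcommand{\bn}{\mathbf n}\newcommand{\ba}{\mathbf a}\newcommand{\bbm}{\mathbf m}
\newcommand{\bx}{\mathbf x}\newcommand{\bK}{\mathbf K}
\newcommand{\nr}{\mathrm N}\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ord}{\operatorname{ord}}\newcommand{\Res}{\operatorname{Res}}
\newcommand{\uk}{\underline k}\newcommand{\e}{\epsilon}\newcommand{\s}{\sigma}
\newcommand{\bsl}{\backslash}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\title[A Jacquet--Zagier type formula of arbitrary level]{An explicit trace formula of Jacquet--Zagier type for Hilbert modular forms of arbitrary level, character and weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove an exact formula for the average of adjoint $L$-functions of holomorphic Hilbert cusp forms against a Hecke eigenvalue. It holds over every totally real field, for every level and nebentypus and for all weights at least two, on the full strip of absolute convergence. This removes the restrictions in a theorem of Sugiyama and Tsuzuki. We also remove the positivity hypothesis from their non-vanishing theorem: for $1/2\le s\le1$, every ideal of large norm is the conductor of many newforms with $L(s,\pi;\Ad)\ne0$ and with Satake parameters in prescribed intervals.
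\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and motivation}
Zagier \cite{Za} integrated the kernel of a Hecke operator on cusp forms of level one and even weight $k\ge4$ against an Eisenstein series. For $2-k<\operatorname{Re}s<k-1$ he obtained an identity between a sum of symmetric square $L$-values and a sum of quadratic $L$-values, which at $s=1$ is the Eichler--Selberg formula. Mizumoto \cite{Mi} and Takase \cite{Ta} treated totally real fields of narrow class number one. Jacquet and Zagier \cite{JZ} gave a general but less explicit adelic version.

The closest work to ours is that of Sugiyama and Tsuzuki \cite[Theorem 1.1]{ST}. Their explicit formula needs no assumption on the class number. It assumes that $2$ splits completely in the base field, that the level is odd and square-free, that the central character is trivial, and that the weights $k_v$ are even and at least $4$. It is valid for $|\operatorname{Re}z|<\min k_v-3$, where $z=2s-1$. The same hypotheses remain in the later account \cite[\S2]{Su}, which allows Hecke operators at dyadic places. An analogue for Maass forms is due to Kuga \cite{Ku}. Over $\Q$, with trivial character, exact formulas have also been derived from the Petersson formula, in level one by Balkanova and Frolenkov \cite{BF} and in prime power level by Balkanova \cite{Ba} and Liu \cite{Li}.

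In this paper we drop all these hypotheses and reach the optimal range $|\operatorname{Re}z|<2\min k_v-3$. We also revisit the application in \cite[Theorem 1.3]{ST}. There, equidistribution against continuous functions and non-vanishing with prescribed Satake parameters depend on the unproved hypothesis
\begin{center}
{\bf (P)}: $L(s,\pi;\Ad)\ge0$ for $0\le s<1$ and all $\pi$ of the given weight.
\end{center}
We prove the non-vanishing statement without {\bf(P)}, and the equidistribution statement without {\bf(P)} for $s>1/2$.

\subsection{Description of main results}
Let $F$ be a totally real field of degree $d$, with integer ring $\fo$, different $\fd$ and discriminant $D_F$. For a finite place $v$ we use the usual symbols $\fo_v,\fp_v,q_v$, often without the subscript. We write $\s=\operatorname{Re}s$, and $\delta(\cdot)$ is the indicator of a condition. Unlike in \cite{ST}, $L$-functions carry no gamma factors. A superscript $\fn$ deletes the Euler factors at $v\mid\fn$.

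Fix integers $k_v\ge2$ for $v\mid\infty$ and put $\uk=\min k_v$. Let $\fn\subset\fo$ be a non-zero ideal and $e_v=\ord_v\fn$. Let $\omega$ be a Hecke character of finite order, of conductor dividing $\fn$, with $\omega_v(-1)=(-1)^{k_v}$ for $v\mid\infty$. Let $\Pi(k,\fn,\omega)$ be the set of cuspidal representations $\pi$ of $\mathrm{GL}(2,\A)$ with central character $\omega$ and conductor dividing $\fn$ whose archimedean components are the discrete series of weights $k_v$. We write $L(s,\pi)=\sum_\fm\lambda_\pi(\fm)\nr(\fm)^{-s}$, and $c(\cdot)$ denotes a conductor exponent.

Let $v\mid\fn$, $e=e_v$, $c=c(\pi_v)$, $X=q^{1-s}$ and $[r]=1+X+\dots+X^{r-1}$, with $[0]=0$. Set
\begin{equation}\label{Z}
Z_e(s,\pi_v)=\begin{cases}
[e-c+1]&\text{if }L(s,\pi_v)=1,\\[2pt]
[e-c]+X^{e-c}\dfrac{1-|\alpha|^2q^{-1}}{1-|\alpha|^2q^{-s}}&\text{if }L(s,\pi_v)=(1-\alpha q^{-s})^{-1},\ \alpha\neq0,\\[8pt]
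[e-1]+X^{e-1}Z_1(s,\pi_v)&\text{if }c=0,
\end{cases}
\end{equation}
where in the last case
\[
Z_1(s,\pi_v)=(1-q^{-2})L(s,\pi_v;\Ad)\Bigl\{(1+q^{-s})(1+X)-\frac{2X|\lambda_\pi(\fp)|^2}{1+q}\Bigr\}.
\]
For an integral ideal $\fm$ prime to $\fn$, we study
\[
\II_\fn(s,\fm)=\frac{C_k}{\nr(\fn)}\sum_{\pi\in\Pi(k,\fn,\omega)}w_\fn(s,\pi)\lambda_\pi(\fm),\qquad
w_\fn(s,\pi)=\frac{L^\fn(s,\pi;\Ad)}{L^\fn(1,\pi;\Ad)}\prod_{v\mid\fn}Z_{e_v}(s,\pi_v),
\]
with $C_k=\frac12D_F^{-3/2}\prod_{v\mid\infty}4\pi^2/(k_v-1)$. These functions are entire by \cite{GJ}, and $w_\fn(1,\pi)$ is the multiplicity of $\pi$ in level $\fn$. For $\omega=1$ and square-free $\fn$, the weight $w_\fn(s,\pi)$ equals the weight $W^{(z)}_\fn(\pi)L(s,\pi;\Ad)/L(1,\pi;\Ad)$ of \cite{ST}.

We turn to the geometric side. Let $\cN$ be a set of representatives, modulo squares, of the totally positive $n\in F^\times$ such that $n\fo=\fm\fa_n^2$ for some fractional ideal $\fa_n$. It has $O_F(1)$ elements. We choose each $\fa_n$ prime to $\fn$, and we take $1\in\cN$ when $\fm$ is a square. For $t\in\fa_n$ put
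\[
P(x)=x^2-tx+n,\qquad\Delta=t^2-4n,\qquad\tau_v=t_v/(2\sqrt{n_v})\quad(v\mid\infty).
\]
If $\Delta\ne0$, let $\chi_\Delta$ be the character of $F(\sqrt\Delta)/F$, which may be trivial, and let $\fd_\Delta$ be its conductor. Then $\Delta\fa_n^{-2}=\fd_\Delta\ff^2$ with an integral ideal $\ff$. For finite $v$ put $f=\ord_v\ff$ and $\chi=\chi_\Delta(\fp_v)\in\{0,\pm1\}$, and let
\[
p_v(j)=q^{\lfloor j/2\rfloor-js},\qquad j_v=\max(e_v,2c(\omega_v)-1),\qquad j_v'=\max(e_v,2f+1,f+c(\omega_v)).
\]
Define
\begin{align*}
B_v&=\sum_{i=0}^{f}q^{i(1-2s)}-\chi q^{-s}\sum_{i=0}^{f-1}q^{i(1-2s)}&&(v\nmid\fn),\\
B_v&=\bar\omega_v(x_0)\sum_{j=j_v}^{2f+\delta(\chi=0)}p_v(j)+\delta(\chi=1)\{\bar\omega_v(x_1)+\bar\omega_v(x_2)\}\frac{q^{f-j'_vs}}{1-q^{-s}}&&(v\mid\fn).
\end{align*}
Here $x_0\in\fo_v$ maximizes $\ord_vP(x_0)$, and $x_1,x_2$ are the roots of $P$ in $F_v$ when $\chi=1$.

For an integer $k\ge2$, let $b\in\{0,1\}$ have the parity of $k$. Define $\cO_k(s;\tau)$ by $\cO_k(s;-\tau)=(-1)^k\cO_k(s;\tau)$ and
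\begin{equation}\label{O}
\cO_k(s;\tau)=\begin{cases}
(-1)^{\frac{k-b}2}\dfrac{(2\tau)^b\,\Gamma(\frac{k+b-s}2)}{2^s\,\Gamma(\frac{k-b+s}2)}\,{}_2F_1\bigl(\tfrac{k+b-s}2,\tfrac{2+b-k-s}2;b+\tfrac12;\tau^2\bigr)&(|\tau|<1),\\[10pt]
\dfrac{\cos(\frac{\pi s}2)\Gamma(k-s)}{2^{k-1}\Gamma(k)}\,\tau^{s-k}\,{}_2F_1\bigl(\tfrac{k-s}2,\tfrac{k-s+1}2;k;\tau^{-2}\bigr)&(\tau\ge1).
\end{cases}
\end{equation}
Finally put $\gamma(s)=D_F^{3s/2}\prod_{v\mid\infty}\Gamma_\R(s+1)\Gamma_{\mathbb C}(s+k_v-1)$.

\begin{thm}\label{main}
On the strip $2-\uk<\s<\uk-1$ we have
\[
\II_\fn(s,\fm)=\JJ_{\rm unip}(s,\fm)+\JJ_{\rm reg}(s,\fm).
\]
The first term vanishes unless $\fm=\fa^2$, and then it is
\[
\omega(\fa)\Bigl\{\frac{\zeta_F(2s)}{\nr(\fa)^{s}}\prod_{v\mid\fn}(1+q_v^{-s})+\frac{\gamma(1-s)}{\gamma(s)}\frac{\zeta_F(2-2s)}{\nr(\fa)^{1-s}}\prod_{v\mid\fn}\bigl(p_v(j_v)+p_v(j_v+1)\bigr)\Bigr\}.
\]
The second term is the absolutely and locally uniformly convergent series
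\[
\frac{(4\pi)^{ds}}{2D_F^{s}}\,\nr(\fm)^{\frac{s-1}2}\sum_{n\in\cN}\bar\omega(\fa_n)\sum_{\substack{t\in\fa_n\\ \Delta\ne0}}L^\fn(s,\chi_\Delta)\prod_{v<\infty}B_v\prod_{v\mid\infty}\cO_{k_v}(s;\tau_v).
\]
\end{thm}

The strip cannot be widened, since absolute convergence can fail just outside either edge. Theorem 1.1 of \cite{ST} is stated for resolvents of Hecke operators, with parameters $\operatorname{Re}s_v>2\uk-1$. Summing over $\fm$ gives that form of the result for $\operatorname{Re}s_v\ge\uk-1$. Both points are proved in \S\ref{pf1}.

\begin{cor}\label{asymp}
Uniformly in $\fn$, $\omega$, $\fm$ and for $s$ in compact subsets of $1/2\le\s\le1$,
\[
\II_\fn(s,\fm)=\JJ_{\rm unip}(s,\fm)+O\bigl(\nr(\fm)^{1/2+\e}\,\nr(\fn)^{-\s+\e}\bigr).
\]
\end{cor}

In \cite{ST} this saving in $\fn$ requires weights that are large in terms of $d$.

\subsubsection{A limit formula}
Now let $\omega=1$, so that the $k_v\geq2$ are even. Fix a finite set $S$ of finite places and let $\fn$ run over all ideals prime to $S$. Put $\Omega=[-2,2]^S$. By \cite{Bl}, $\bx(\pi)=(\lambda_\pi(\fp_v))_{v\in S}$ lies in $\Omega$. For $s\ge0$ define the probability measure
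\[
\mu_s=\bigotimes_{v\in S}\frac{1+q_v^{-s}}{(1+q_v^{-s})^2-q_v^{-s}x_v^2}\,\frac{\sqrt{4-x_v^2}}{2\pi}\,dx_v .
\]
It is the limit measure of \cite{ST}. We consider two weighted families $(\cF,w)$:
\begin{itemize}
\item the \emph{full family} $\Pi(k,\fn,1)$, with $w=w_\fn$;
\item the \emph{new family} of all $\pi$ of conductor exactly $\fn$, with $w=L^\fn(s,\pi;\Ad)/L^\fn(1,\pi;\Ad)$.
\end{itemize}
For either one, set
$\Lambda_{\fn,s}(f)=\sum_{\pi\in\cF}w(s,\pi)f(\bx(\pi))\big/\sum_{\pi\in\cF}w(s,\pi)$.

\begin{thm}\label{limit}
Let $N=\nr(\fn)$ be large. Then the denominator above is positive for $1/2\le s\le1$, and the following hold for both families.
\begin{itemize}
\item[(1)] If $f$ is real analytic on $\Omega$, then $\Lambda_{\fn,s}(f)=\mu_s(f)+O_f(1/\log N)$ uniformly for $s\in[1/2,1]$.
\item[(2)] If $f$ is Riemann integrable and $\s_0>1/2$, then $\Lambda_{\fn,s}(f)-\mu_s(f)\to0$ as $N\to\infty$, uniformly for $s\in[\s_0,1]$.
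\item[(3)] Let $J\subset\Omega$ be a product of intervals of positive length and let $\e>0$. For $N>N_0(F,k,S,J,\e)$ and every $s\in[1/2,1]$, at least $N^{1-\e}$ representations $\pi$ of conductor exactly $\fn$ satisfy $L(s,\pi;\Ad)\ne0$ and $\bx(\pi)\in J$.
\end{itemize}
\end{thm}

Part (3) is \cite[Theorem 1.3 (2)]{ST} without {\bf(P)}, for all levels rather than prime levels, and with a nearly optimal count. One case remains open: we do not prove (2) at $s=1/2$. For continuous $f$ that case is equivalent, by (1) and the Banach--Steinhaus theorem, to $\sum|w(1/2,\pi)|\ll\sum w(1/2,\pi)$. We obtain this bound only up to a factor $N^\e$.

\subsection{Organization of paper}
In \S2 we construct the kernel, using Hecke's convergence factor to include weight two, as Ishikawa \cite{Is} did for the ordinary trace formula. In \S3 and \S4 we compute the Mellin transform of its constant term in two ways. Here we follow Zagier's unfolding, so no torus periods occur. In \S5 we prove a second moment bound, which replaces {\bf(P)}. For $F=\Q$ and square-free level that bound is due to Iwaniec and Michel \cite{IM}. Our proof applies Bessel's inequality to Shimura's integral \cite{Sh}; related uses of half-integral weight periods appear in Nelson's work \cite{N2}. The main theorems are proved in \S6. The local integrals are evaluated in \S7, which is independent of the earlier arguments.

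\subsection{Notation}
Implied constants may depend on $F$, $k$, $S$ and $\e$. The small number $\e$ and the large number $A$ may change from line to line. We write $G=\mathrm{GL}(2)$, with center $Z$ and Borel subgroup $B$, and put $\bn(x)=\mat1x01$ and $\ba(y)=\mat y001$. The group $\bK$ is the product of the $G(\fo_v)$ and of $\mathrm{SO}(2)^d$, with volume one. The subgroup $\bK_0(\fn)$ is defined by $c\equiv0\pmod\fn$ for the lower left entry $c$, and has index $\iota(\fn)=\nr(\fn)\prod_{v\mid\fn}(1+q_v^{-1})$. The measures $dx$ and $d^\times y$ give $\fo_v$ and $\fo_v^\times$ volume one, and are $dx$ and $dy/|y|$ on $\R$. Thus $F\bsl\A$ has volume $D_F^{1/2}$. On $Z_\A\bsl G_\A$ we use $|y|^{-1}dx\,d^\times y\,d\kappa$ for $g=\bn(x)\ba(y)\kappa$. The character $\psi$ of $F\bsl\A$ is the standard one, equal to $e^{2\pi ix}$ at real places.

\section{Construction of the kernel function}

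For finite $v$, let $M_v$ be the set of integral matrices $g=\mat abcd$ with $c\in\fn\fo_v$ and $\det(g)\fo_v=\fm\fo_v$. Define $\Phi_v$, supported on $Z_vM_v$, by
\[
\Phi_v(zg)=q_v^{-\ord_v(\fm)/2}\,\bar\omega_v(z)\,\bar\omega_v(d)^{\delta(v\mid\fn)}\qquad(z\in Z_v,\ g\in M_v).
\]
For real $v$ and $0\le\eta\le1/2$, let $\Phi_{v,\eta}$ be supported on $\det g>0$ and given there by
\[
\Phi_{v,\eta}(g)=\frac{k_v-1}{4\pi}\,\frac{(4\det g)^{k_v/2}}{(a+d+i(b-c))^{k_v}}\Bigl(\frac{4\det g}{(a+d)^2+(b-c)^2}\Bigr)^\eta .
\]
Let $\Phi_\eta$ be the product over all places. Then $|\Phi_\eta|\le|\Phi_0|$. For $\eta>0$ the function $\Phi_\eta$ is integrable modulo the center, and translations on either side by a compact set change its archimedean part by a bounded factor. Hence
$K_\eta(g,h)=\sum_{\gamma\in Z_F\bsl G_F}\Phi_\eta(g^{-1}\gamma h)$
converges locally uniformly and is the kernel of $R(\Phi_\eta)$.

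Let $\mathcal H\subset L^2(Z_\A G_F\bsl G_\A,\omega)$ consist of the vectors of weight $k$ on which the finite part of $\bK_0(\fn)$ acts by $\prod_{v\mid\fn}\omega_v(d_v)$. Let $\mathcal B_\pi$ be an orthonormal basis of $\pi\cap\mathcal H$.

\begin{lem}\label{kernel}
As $\eta\to0$, the function $K_\eta(g,g)$ converges locally uniformly to
\[
K(g)=\iota(\fn)^{-1}\sum_{\pi\in\Pi(k,\fn,\omega)}\lambda_\pi(\fm)\sum_{\varphi\in\mathcal B_\pi}|\varphi(g)|^2 .
\]
\end{lem}
\begin{proof}
The operator $R(\Phi_\eta)$ kills $\mathcal H^\perp$. On $\mathcal H$ its finite part is $\iota(\fn)^{-1}$ times the normalized Hecke operator of $\fm$. Fix a real place and write the Casimir eigenvalue as $\nu(1-\nu)$. On a unitary representation containing the weight $k=k_v$, we may take $\nu\in(\frac12+i\R)\cup[\frac12,\frac k2]$, and $\nu=k/2$ only for the discrete series of weight $k$. There $\Phi_{v,\eta}$ acts on the vector of weight $k$ by
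\[
h_\eta(\nu)=\frac{k-1}{4\pi}\int_0^\infty\!\!\int_\R\frac{(4y)^{k/2+\eta}\,y^{\nu-2}\,dx\,dy}{(1+y+ix)^{k+\eta}(1+y-ix)^\eta}
=(k-1)\frac{\Gamma(\frac k2+\eta+\nu-1)\Gamma(\frac k2+\eta-\nu)}{\Gamma(k+\eta)\Gamma(\eta)},
\]
by Cauchy's and Euler's beta integrals. So $h_\eta(\nu)\to\delta(\nu=k/2)$, and $h_\eta(\nu)\ll_A(1+|\nu|)^{-A}$ uniformly in $\eta$.

Let $\mathcal D$ be the positive elliptic operator $\sum_v(\nu_v(1-\nu_v)+k_v^2/4)$ on $\mathcal H$. For large $A$, Sobolev's lemma gives vectors $b_g$, continuous in $g$, with $(\mathcal D^{-A}\varphi)(g)=\langle\varphi,b_g\rangle$. Thus $K_\eta(g,g)=\langle\mathcal D^{2A}R(\Phi_\eta)b_g,b_g\rangle$. The operators $\mathcal D^{2A}R(\Phi_\eta)$ are uniformly bounded and converge strongly. Their limit is supported on the subspace where all $\nu_v=k_v/2$. This subspace is cuspidal, because the continuous spectrum has $\operatorname{Re}\nu_v=1/2$ and the residual spectrum has weight zero. The lemma follows.
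\end{proof}

\section{The spectral side}
Set
\[
\cC(y)=\int_{F\bsl\A}K(\bn(x)\ba(y))\,dx,\qquad
\cG(s)=D_F^{s}\,\frac{\zeta_F^\fn(s)}{\zeta_F^\fn(2s)}\prod_{v\mid\infty}\frac{\Gamma(k_v+s-1)}{(4\pi)^{s}\Gamma(k_v-1)} .
\]

\begin{prop}\label{spec}
For $\s>1$ we have $\int_{F^\times\bsl\A^\times}\cC(y)|y|^{s-1}d^\times y=\cG(s)\II_\fn(s,\fm)$.
\end{prop}
\begin{proof}
We may take $\mathcal B_\pi$ to be a tensor product of local bases that are orthonormal in the Kirillov models. For $\varphi\in\mathcal B_\pi$ let
\[
R_\varphi(s)=\int_{F^\times\bsl\A^\times}\int_{F\bsl\A}|\varphi(\bn(x)\ba(y))|^2|y|^{s-1}dx\,d^\times y .
\]
Then $\iota(\fn)^{-1}R_\varphi(s)$ is the integral of $|\varphi|^2$ against the Eisenstein series of the section $|y|^s\delta(\kappa\in\bK_0(\fn))$. The residue of that series at $s=1$ is $\iota(\fn)^{-1}$ times the residue of the spherical series. Reading the latter from the constant term, we get
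\begin{equation}\label{res}
\Res_{s=1}R_\varphi(s)=\frac{\pi^d\Res_{s=1}\zeta_F(s)}{2D_F^{1/2}\zeta_F(2)}\,\|\varphi\|^2 .
\end{equation}
By the Whittaker expansion, $R_\varphi(s)$ is a constant multiple of
\[
D_F^{s-1}\prod_{v\mid\infty}\frac{\Gamma(k_v+s-1)}{(4\pi)^{s-1}\Gamma(k_v)}\cdot\frac{\zeta_F^\fn(s)L^\fn(s,\pi;\Ad)}{\zeta_F^\fn(2s)}\prod_{v\mid\fn}\sum_{j\ge0}|W_v(j)|^2q_v^{j(1-s)} .
\]
Here $W_v(j)$ is the value of the local vector on $\ord_vy=j-\ord_v\fd$, normalized by $\sum_j|W_v(j)|^2=1$. By \eqref{res}, the constant is $\pi^d\iota(\fn)/(2D_F^{1/2}\nr(\fn)L^\fn(1,\pi;\Ad))$. It remains to show that
\begin{equation}\label{Zsum}
\sum_{W}\sum_{j\ge0}|W(j)|^2X^j=Z_e(s,\pi_v),
\end{equation}
where $W$ runs over an orthonormal basis at $v\mid\fn$.

Identify $W$ with $\sum W(j)T^j$. Write $L(s+\frac12,\pi_v)=1/Q(q^{-s})$, and put $\ell=\deg Q$ and $r=e-c$. By the theory of new vectors \cite{Ca}, the local space is $\{H/Q:\deg H\le r\}$. This is the orthogonal sum of the polynomials of degree at most $r-\ell$ and of $T^{r-\ell+1}\{H/Q:\deg H<\ell\}$. For $\ell\le1$, \eqref{Zsum} follows at once.

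For $\ell=2$ it remains to treat the span of $1/Q$ and $T/Q$. Put $\lambda=\lambda_\pi(\fp)$. By the Hecke relations, the Gram matrix of these two vectors for the form $\sum_jW(j)\overline{W'(j)}X^j$ is
\[
M(s)=(1+q^{-s})L(s,\pi_v;\Ad)\begin{bmatrix}1&q^{1/2}\lambda/(1+q^s)\\ q^{1/2}\bar\lambda/(1+q^s)&X\end{bmatrix}.
\]
Since $L(s,\pi_v;\Ad)^{-1}=(1-q^{-s})\{(1+q^{-s})^2-q^{-s}|\lambda|^2\}$, the trace of $M(1)^{-1}M(s)$ is $Z_1(s,\pi_v)$.
\end{proof}

\section{The geometric side}
Define $\cC_\eta(y)$ from $K_\eta(g,g)$ as in \S3. Write it as $\cC_\eta^{B}+\cC_\eta'$, according as $\gamma\in B_F$ or not.

\subsection{The singular terms}

\begin{lem}\label{sing}
As $\eta\to0$, $\cC^B_\eta$ converges locally uniformly to a function $\cC^B$. For $\s>1$, the integral $\int_{F^\times\bsl\A^\times}\cC^B(y)|y|^{s-1}d^\times y$ is $\cG(s)$ times the first of the two summands of $\JJ_{\rm unip}(s,\fm)$.
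\end{lem}
\begin{proof}
For $\gamma=\mat\alpha b01$ and $g=\bn(x)\ba(y)$ we have $g^{-1}\gamma g=\mat\alpha{(b+(\alpha-1)x)/y}01$. Let $g$ lie in a compact set. Then $\Phi_0(g^{-1}\gamma g)\ne0$ confines $b$ to a lattice and $\alpha$ to finitely many cosets of the totally positive units. The sum of the absolute values over $b$ is $\ll\prod_v(\alpha_v^{1/2}+\alpha_v^{-1/2})^{1-k_v}$, which is summable over $\alpha$. So we may put $\eta=0$.

For $\alpha\ne1$, the sum over $b$ and the integral over $x$ combine to an integral over $\A$. It vanishes, because $\int_\R(1+\alpha_v+ix)^{-k_v}dx=0$. For $\alpha=1$ put $\phi(x)=\Phi_0(\bn(x))$. This is zero unless $\fm=\fa^2$. In that case its Fourier transform is
\[
\hat\phi(y)=\omega(\fa)\,\delta(y\fo\subset\fa\fd^{-1})\prod_{v\mid\infty}\delta(y_v>0)\frac{(4\pi y_v)^{k_v-1}e^{-4\pi y_v}}{\Gamma(k_v-1)} .
\]
Poisson summation gives $\cC^B(y)=|y|\sum_{\xi\in F^\times}\hat\phi(\xi y)$. The integral in the lemma is therefore $\int_{\A^\times}\hat\phi(y)|y|^sd^\times y$, which equals $\cG(s)\omega(\fa)\nr(\fa)^{-s}\zeta_F(s)\zeta_F^\fn(2s)/\zeta_F^\fn(s)$.
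\end{proof}

\subsection{The terms outside the Borel subgroup}
Each element of $Z_F\bsl(G_F-B_F)$ has exactly two representatives
\[
\gamma_P(x,y)=\begin{bmatrix}t-x&-P(x)/y\\ y&x\end{bmatrix}\qquad(t,x\in F,\ y\in F^\times)
\]
with $n$ in a given set of representatives of $F^\times/(F^\times)^2$. The support of $\Phi_\eta$ forces $n\in\cN$ and $t\in\fa_n$. Conjugation by $\bn(x')\ba(y')$ carries $\gamma_P(x,y)$ to $\gamma_P(x+yx',yy')$. Unfolding gives
\begin{equation}\label{unfold}
\int_{F^\times\bsl\A^\times}\cC'_\eta(y)|y|^{s-1}d^\times y=\frac12\sum_{n\in\cN}\sum_{t\in\fa_n}I_\eta(s;P),
\end{equation}
where $I_\eta(s;P)=\int_{\A^\times}\int_\A\Phi_\eta(\gamma_P(x,y))|y|^{s-1}dx\,d^\times y$ is an Euler product.

At a finite place let $a_v$ generate $\fa_n\fo_v$, with $a_v=1$ for $v\mid\fn$. Scaling $x$ and $y$ by $a_v$ turns the local factor into $\bar\omega_v(a_v)|a_v|^sq_v^{-\ord_v(\fm)/2}\cZ_v(s;P_v)$, where $P_v(x)=a_v^{-2}P(a_vx)$ and
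\begin{equation}\label{cZ}
\cZ_v(s;P_v)=\sum_{j\ge e_v}q^{-js}\sum_{\substack{x\bmod\fp^j\\P_v(x)\equiv0}}\bar\omega_v(x)^{\delta(v\mid\fn)} .
\end{equation}
Lemmas \ref{fin} and \ref{arch} below show that \eqref{unfold} converges absolutely for $1<\s<1+2\eta$. They also show that each $I_\eta(s;P)$ continues to $1/2<\s<2$, with polynomial growth and at most a double pole at $s=1$.

Now take $\eta=0$ and use $\nr(n)=\nr(\fm)\nr(\fa_n)^2$. By the same lemmas, if $\Delta\ne0$, then $\frac12I_0(s;P)$ is $\cG(s)$ times the corresponding term of $\JJ_{\rm reg}$. The case $\Delta=0$ occurs only for $\fm=\fa^2$, $n=1$ and $t=\pm2$. The two terms are equal, since $\omega(-1)=1$. Together they contribute $\cG(s)$ times
\[
\omega(\fa)\nr(\fa)^{s-1}D_F^{-s}\zeta_F(2s-1)\prod_{v\mid\fn}\bigl(p_v(j_v)+p_v(j_v+1)\bigr)\prod_{v\mid\infty}(4\pi)^s\cO_{k_v}(s;1).
\]
Gauss's formula gives $\cO_k(s;1)=2^{s-1}\pi^{-1/2}\cos(\frac{\pi s}2)\Gamma(k-s)\Gamma(s-\frac12)/\Gamma(k+s-1)$. By the functional equation of $\zeta_F$, the last display is then the second summand of $\JJ_{\rm unip}$.

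\subsection{Absolute convergence}
Michel and Venkatesh \cite[Theorem 1.1]{MV} proved that $L(1/2,\chi)\ll C(\chi)^{1/4-\delta_0}$ for unitary Hecke characters $\chi$ of $F$. Here $C(\chi)$ is the analytic conductor and $0<\delta_0<1/4$ is fixed. Put
\[
\vartheta=\begin{cases}\frac{1-\s}2-2\delta_0\min(\s,1-\s)&(0<\s<1),\\ \max(0,\frac12-\s)&\text{otherwise}.\end{cases}
\]
Then $\vartheta\ge\max(0,\frac12-\s)$, and $\s+2\vartheta<\uk-1$ throughout our strip, even for $\uk=2$. By the Phragm\'en--Lindel\"of principle and Lemma \ref{fin}, for $s$ away from $1$,
\begin{equation}\label{Lbound}
L^\fn(s,\chi_\Delta)\prod_{v<\infty}B_v\ll_\fn(1+|s|)^A\,\nr(\Delta\fa_n^{-2})^{\vartheta+\e},\qquad\nr(\Delta\fa_n^{-2})=\nr(\fm)\prod_{v\mid\infty}4|\tau_v^2-1| .
\end{equation}

\begin{lem}\label{conv}
The series $\JJ_{\rm reg}$ converges absolutely and locally uniformly on the strip of Theorem~\ref{main}. For $s\neq1$ the sum of the absolute values of its terms is $\ll_{\fn,s}\nr(\fm)^{\s/2+\vartheta+\e}$. On compact subsets of $1/2\le\s<1$ it is $\ll\nr(\fm)^{1/2+\e}\nr(\fn)^{-\s+\e}$.
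\end{lem}
\begin{proof}
Each term is holomorphic. Indeed, if $\Delta$ is a square then all $|\tau_v|>1$, so $\cos(\pi s/2)$ cancels the pole of $\zeta_F(s)$. By the maximum principle we may therefore avoid $s=1$.

Both hypergeometric functions in \eqref{O} have third parameter minus the sum of the first two equal to $s-\frac12$. Hence, locally uniformly in $s$,
\[
\cO_k(s;\tau)\ll(1+|\tau|)^{\s-k}\min(1,|\tau^2-1|)^{\min(0,\s-1/2)-\e}.
\]
By \eqref{Lbound}, the term indexed by $t$ is
\[
\ll_\fn\nr(\fm)^{(\s-1)/2+\vartheta+\e}\prod_v(1+|\tau_v|)^{\s+2\vartheta+2\e-k_v}.
\]
A coset of a fractional ideal $\fa$ meets a box of volume $V$, with sides parallel to the axes, in at most $1+V/\nr(\fa)$ points. To see this, cut the box into slices of volume less than $\nr(\fa)$; each slice contains at most one point. So for $T_v\ge1$ there are $\ll V:=\nr(\fm)^{1/2}\prod T_v$ elements $t$ with all $|\tau_v|\le T_v$. Summing over dyadic $T_v$ proves the first two claims.

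For $\s\ge1/2$, Lemma \ref{fin} lets us replace the dependence on $\fn$ by the factor $\nr(\fn)^{-\s+\e}\nr(\fb)$, where $\fb=\gcd(\ff,\fn)$. Fix $\fb\mid\fn$. The congruence $t^2\equiv4n\pmod{\fb^2}$ leaves $O(\nr(\fb)^\e)$ classes of $t$ modulo $\fa_n\fb^2$. Also $\nr(\fb)^2\le\nr(\Delta\fa_n^{-2})\ll V^2$. So the number of $t$ in the box, weighted by $\nr(\fb)$, is
\[
\ll\nr(\fb)^{1+\e}\bigl(1+V\nr(\fb)^{-2}\bigr)\ll\nr(\fn)^\e V.
\]
Since $\s+2\vartheta<1$, the last claim follows.
\end{proof}

\section{A second moment estimate}
In this section $\omega=1$, $\Pi=\Pi(k,\fn,1)$ and $N=\nr(\fn)$. We use the dimension bound $\#\Pi\ll N^{1+\e}$, the temperedness of $\pi$ at all places \cite{Bl}, and the bounds $N^{-\e}\ll L(1,\pi;\Ad)\ll N^\e$ (see \cite{HL,BH}).

\begin{prop}\label{second}
For $1/2\le\s\le2$ we have $\sum_{\pi\in\Pi}|L(s,\pi;\Ad)|^2\ll N^{1+\e}e^{A|s|}$.
\end{prop}

\subsection{Quadratic $L$-functions}

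\begin{lem}\label{sieve}
Let $\fr$ be a square-free ideal prime to $2\fd$ and let $Z\ge1$. Let $\chi$ run over the Hecke characters with $\chi^2=1$ whose conductor, away from $2\fd$, is $\fr\fe$ with $\nr(\fe)\le Z$. For $\s=1/2+\e$,
\[
\sum_\chi|L(s,\chi)|^2\ll|s|^A(Z\nr(\fr))^{\e}\bigl\{Z+(Z\nr(\fr))^{1/2}\bigr\}.
\]
\end{lem}
\begin{proof}
We use the extension of Heath-Brown's large sieve \cite{HB} by Goldmakher and Louvel \cite[Theorem 1.1 and \S2]{GL}. There is an ideal $\fc$, which we may take divisible by $2\fd$, and there are characters $\chi_\fe$ of order dividing $2$, indexed by the square-free $\fe$ prime to $\fc$ and of conductor $\fe$ away from $\fc$, such that
\[
\sum_{\nr(\fe)\le Z}\Bigl|\sum_{\nr(\fb)\le M}a_\fb\chi_\fe(\fb)\Bigr|^2\ll(MZ)^\e(M+Z)\sum|a_\fb|^2 .
\]
Here $\fb$ is also square-free and prime to $\fc$; this is the dual form of their statement.

After deleting from $\fr$ and $\fe$ the primes dividing $\fc$, each $\chi$ is $\chi_\fr\chi_\fe$ times one of $O(1)$ characters. By the approximate functional equation and Mellin inversion, it suffices to treat the sums $\sum\chi(\fb)\nr(\fb)^{-w}$ with $\operatorname{Re}w\ge1/2$ and $\nr(\fb)\le M=(|s|^dZ\nr(\fr))^{1/2+\e}$. Remove the square part and the $\fc$-part of $\fb$ by Minkowski's inequality, absorb $\chi_\fr$ into $a_\fb$, and apply the large sieve.
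\end{proof}

\subsection{Shimura's integral}
Let $G^1=\mathrm{SL}(2)$, $\bbm(a)=\mat a00{a^{-1}}$ and $w_0=\mat0{-1}10$. Let $r$ be the Weil representation of the metaplectic cover of $G^1_\A$ with $r(\bn(b))\phi(x)=\psi(bx^2)\phi(x)$. Up to factors of absolute value one, $r(\bbm(a))\phi(x)=|a|^{1/2}\phi(ax)$, and $r(w_0)$ is the Fourier transform with kernel $\psi(2xy)$. Take $\phi_v=1_{\fo_v}$ at finite places and $\phi_v(x)=e^{-2\pi x^2}$ at real places. Then $\phi$ is an eigenvector of $\bK_0(4\fd)\cap G^1_\A$. Put $\fq=4\fd\fn$, and define
\[
f_s(\bn(b)\bbm(a)\kappa)=|a|^s\,\delta(\kappa\in\bK_0(\fq))\prod_{v\mid\infty}e^{-ik_v\theta_v},
\]
where $\theta_v$ is the angle of $\kappa_v$. Let $\tilde f_s(g)=r(g)\phi(0)f_s(g)$, and set
\[
\Theta(g)=\sum_{\xi\in F}r(g)\phi(\xi),\qquad E(s,g)=\sum_{\gamma\in(B_F\cap G^1_F)\bsl G^1_F}\tilde f_s(\gamma g)\qquad(\s>3/2).
\]
The product $\bar\Theta E$ is a function on $G^1_F\bsl G^1_\A$. On this group we use the measure $|a|^{-2}db\,d^\times a\,d\kappa$.

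Let $\varphi_\pi$ be the translate of the new vector whose Whittaker function satisfies
\[
W(\ba(y))=\lambda_\pi(y\fo)\nr(y\fo)^{-1/2}\prod_{v\mid\infty}\delta(y_v>0)y_v^{k_v/2}e^{-2\pi y_v}.
\]
It is invariant under the finite part of $\bK_0(\fd\fn)$, and $\|\varphi_\pi\|\ll N^\e$ by \eqref{res}. Unfolding gives
\begin{equation}\label{shimura}
\int\varphi_\pi\bar\Theta E(s)=\frac{D_F^{1/2}}{\iota(\fq)}\int_{\A^\times}W(\ba(a^2))\phi(a)|a|^{s-1}d^\times a=\frac{\Gamma_k(s)D_\pi(s)}{\iota(\fq)},
\end{equation}
where $D_\pi(s)=\sum_\fb\lambda_\pi(\fb^2)\nr(\fb)^{-s}$ and $\Gamma_k(s)=D_F^{1/2}\prod_v(4\pi)^{(1-k_v-s)/2}\Gamma(\frac{k_v+s-1}2)$.

Put $Y=|a|^2$. The $\xi$-th Fourier coefficient of $E(s)$ at $\bbm(a)\kappa$ is
\begin{equation}\label{fourier}
\delta(\xi=0)\tilde f_s(\bbm(a)\kappa)+c\,Y^{3/4-s/2}\prod_vW_v(\xi a_v^2,\kappa_v),
\end{equation}
where $c$ is independent of $s$, $|c|=D_F^{-1/2}$, and
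\[
W_v(y,\kappa)=\int_{F_v}\tilde f_{s,v}(w_0\bn(x)\kappa)\psi_v(-xy)\,dx .
\]

\begin{lem}\label{whit}
Let $1/2<\s\le2$.
\begin{itemize}
\item[(i)] If $v$ is real, then $W_v\ll_{\s,A}|s|^A(1+|y|)^{-A}$.
\item[(ii)] If $v\nmid\fq$ is finite, then $W_v=0$ unless $y\in\fo_v$. Up to a constant of absolute value one, $W_v=\zeta_v(2s-1)/\zeta_v(2s)$ for $y=0$, and otherwise $W_v=B_vL_v(s,\chi_y)/\zeta_v(2s)$ with $|B_v|\le1+\ord_vy$.
\item[(iii)] Let $v\mid\fq$ and $e=\ord_v\fq$. There is an integer $b_v\ge0$, depending only on $v$ and zero for $v\nmid2\fd$, such that with $m=\ord_vy+e+b_v$,
\[
q^e\int|W_v(y,\kappa)|^2d\kappa\ll\begin{cases}\delta(m\ge0)(m+1)^2q^{\lceil m/2\rceil-e}&(y\ne0),\\(e+1)q^{-e}&(y=0,\ \s\ge1).\end{cases}
\]
\end{itemize}
\end{lem}
\begin{proof}
Up to a constant, $\tilde f_{s,v}(w_0\bn(x)\kappa)=G_\kappa(x)f_{s,v}(w_0\bn(x)\kappa)$, where
$G_\kappa(x)=\int r(\kappa)\phi_v(u)\psi_v(xu^2)\,du$.

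(i) This product is a constant times $(1-ix)^{-1/2}(1+x^2)^{-s/2}(\frac{x+i}{x-i})^{\pm k_v/2}$. Integrate by parts.

(ii) Here $f_{s,v}(w_0\bn(x))=\max(1,|x|)^{-s}=(1-q^{-s})\sum_{j\ge0}q^{-js}1_{\fp^{-j}}(x)$. Hence $W_v=(1-q^{-s})\sum_jq^{-js}\#\{u\bmod\fp^j:u^2\equiv y\}$, and Lemma \ref{fin} applies.

(iii) The function $f_{s,v}(w_0\bn(x)\kappa)$ equals $\max(1,|x|)^{-s}$ on one fiber of the map $x\mapsto(1:x)\in\mathbb P^1(\fo/\fp^e)$ and vanishes elsewhere. The fiber is equidistributed as $\kappa$ varies. There are two kinds of fibers:
\begin{itemize}
\item for $0\le j<e$, at most $q^{e-j}$ cosets of $\fp^{e-2j}$, on which $\max(1,|x|)=q^j$;
\item the set $|x|\ge q^e$.
\end{itemize}
We have $G_\kappa(x)\ll\max(1,|x|)^{-1/2}$. The functions $r(\kappa)\phi_v$ form a finite set, and are multiples of $\phi_v$ if $v\nmid2\fd$. They have compact support and are invariant under units near $1$. So $G_\kappa(x+x')=G_\kappa(x)$ for $|x'|\le q^{-b}\max(1,|x|/q)$, with some $b\ge0$ that we may take to be zero when $v\nmid2\fd$. Put $b_v=b+\ord_v\fd$.

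On a fiber of the first kind, the integral vanishes unless $m\ge2j$, and it is $\ll q^{2j-e-j(\s+1/2)}\le q^{j-e}$. In the last fiber, the shell $|x|=q^j$ contributes zero unless $m\ge j+e-1$, and its contribution is $\ll q^{j(1/2-\s)}\le1$. Summing the squares over all fibers gives
\[
\ll\sum_{0\le j\le m/2}q^{j-e}+\delta(m\ge2e-1)(m+1)^2
\]
for $y\neq0$. For $y=0$ and $\s\ge1$, each $j<e$ contributes $O(q^{-e})$, and so does the last fiber.
\end{proof}

\begin{lem}\label{bessel}
Let $\beta(s)$ be holomorphic for $\s>-1$ and rapidly decreasing in vertical strips, with $\beta(1)=0$. Put $\|\beta\|_c=\int_{(c)}|\beta(s)||s|^A|ds|$. Then
\[
\sum_{\pi\in\Pi}\Bigl|\int_{(2)}\beta(s)\Gamma_k(s)D_\pi(s)\,ds\Bigr|^2\ll N^{1+\e}\bigl(\|\beta\|_{-1/2}^2+\|\beta\|_{1/2+\e}^2+N^{-1}\|\beta\|_{1+\e}^2\bigr).
\]
\end{lem}
\begin{proof}
Put $E_\beta=\int_{(2)}\beta(s)E(s)\,ds$. For a form $\varphi$ invariant under the finite part of $\bK_0(\fq)$, the norm $\|\varphi\|^2$ is a constant times the mean of $\int_{G^1_F\bsl G^1_\A}|\varphi(g\ba(y))|^2dg$ over $y\in F^\times(\A^\times)^2\bsl\A^\times$. The inner integral is constant on the image of $\prod\fo_v^\times$, which has finite index. So restriction to $G^1_\A$ increases norms by at most $O_F(1)$. By \eqref{shimura} and Bessel's inequality, the sum in the lemma is $\ll N^{2+\e}\|\Theta E_\beta\|^2$.

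On a Siegel set we have $Y\gg1$ and $|\Theta|^2\ll Y^{1/2}$. By Parseval's identity,
\[
\|\Theta E_\beta\|^2\ll\int_{Y\gg1}Y^{-1/2}\int\sum_{\xi\in F}|E_{\beta,\xi}(\bbm(a)\kappa)|^2d\kappa\,d^\times a ,
\]
where $E_{\beta,\xi}$ is the $\xi$-th Fourier coefficient and $a\in F^\times\bsl\A^\times$. We shift the contour separately in each term of \eqref{fourier} and use Minkowski's inequality.

Move $\tilde f_s$ to $\s=-1/2$. It contributes $\ll N^{-1}\|\beta\|_{-1/2}^2$. Move the other term with $\xi=0$ to $\s=1+\e$. By Lemma \ref{whit} it contributes $\ll N^{-2+\e}\|\beta\|^2_{1+\e}$. Move the terms with $\xi\ne0$ to $\s=1/2+\e$; the zero of $\beta$ cancels the possible pole of $L(s,\chi_\xi)$. These terms are integrated against $Y^{1-\s}d^\times a$, so it suffices to prove
\begin{equation}\label{claim}
\sum_{\xi\ne0}\int\prod_v|W_v(\xi a_v^2,\kappa_v)|^2d\kappa\ll|s|^AN^{-1+\e}Y^{-1/2}.
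\end{equation}

Consider the $\xi$ with $|\xi a_v^2|_v\le T_v$ for $v\mid\infty$, where $T_v\ge1$, and put $T=\prod T_v$. A non-zero term requires the ideal $\fx=\xi a^2\fq\prod_v\fp_v^{b_v}$ to be integral. Its norm is at most some $Z\asymp NT/Y$, and each $\fx$ comes from $O((NT)^\e)$ elements $\xi$. Write $\fx=\fb\fe\ff^2$, where $\fb$ divides a power of $\fq$, $\fe\ff$ is prime to $\fq$, and $\fe$ is square-free. Put $m_v=\ord_v\fb$. Away from $2\fd$, the conductor of $\chi_\xi$ is $\fr\fe$, where $\fr$ is the product of those $\fp_v\mid\fq$ with $v\nmid2\fd$ and $m_v-\ord_v\fq$ odd.

Fix $\fb$ and $\ff$. By Lemmas \ref{sieve} and \ref{whit}, and apart from the decay at the real places, these $\xi$ contribute
\[
\ll|s|^A(NT)^\e N^{-2}H\Bigl\{\frac Z{\nr(\fb\ff^2)}+\Bigl(\frac{Z\nr(\fr)}{\nr(\fb\ff^2)}\Bigr)^{1/2}\Bigr\},\qquad H=\prod_{v\mid\fq}q_v^{\lceil m_v/2\rceil}.
\]
Clearly $H\le\nr(\fb)$. Moreover $H^2\nr(\fr)\le\nr(\fb)\nr(\fq)$, because $\delta(m\text{ odd})+\delta(m-e\text{ odd})\le e$ for all $e\ge1$. There are $O((NT)^\e)$ choices of $\fb$. Summing over $\fb$ and $\ff$, we obtain
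\[
\ll|s|^A(NT)^\e N^{-2}\{Z+(ZN)^{1/2}\}\ll|s|^AN^{-1+\e}T^{1+\e}Y^{-1/2}.
\]
A dyadic sum over the $T_v$, using Lemma \ref{whit} (i), proves \eqref{claim}.
\end{proof}

\subsection{Proof of Proposition \ref{second}}
By the three lines theorem it suffices to treat a point $s_0$ with real part $1/2$. The conductor of $\Ad\,\pi$ divides $\fn^2$. Indeed, its exponent at $v$ is at most $c(\pi_v)$ for a principal series and is $2$ for a special representation. For a supercuspidal it is at most $\frac32c(\pi_v)$, since the slopes of the adjoint parameter do not exceed that of the parameter. So we may restrict to those $\pi$ for which this conductor has a given norm $Q\le N^2$.

We have $L(s,\pi;\Ad)=D_\pi(s)H_\pi(s)$, where the Dirichlet series $H_\pi$ is majorized coefficientwise by
\[
\sum_\fb h(\fb)\nr(\fb)^{-s}=\zeta_F(2s)\prod_{v\mid\fn}(1-q_v^{-s})^{-3}.
\]
The approximate functional equation for $s(1-s)Q^{s/2}\gamma(s)L(s,\pi;\Ad)$ gives
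\[
|L(s_0,\pi;\Ad)|\le2\sum_\fb\frac{h(\fb)}{\nr(\fb)^{1/2}}\Bigl|S_\pi\Bigl(\frac{Q^{1/2}}{\nr(\fb)}\Bigr)\Bigr|,\qquad
S_\pi(X)=\frac1{2\pi i}\int_{(2)}D_\pi(s)g(s)\frac{X^{s-s_0}}{s-s_0}\,ds,
\]
with $g(s)=e^{(s-s_0)^2}s(1-s)\gamma(s)/(s_0(1-s_0)\gamma(s_0))$. Trivially $S_\pi(X)\ll e^{A|s_0|}X^{3/2}$ for $X\le1$. For $1\le X\le N$, apply Lemma \ref{bessel} with
\[
\beta(s)=\frac{g(s)(X^{s-s_0}-1)}{(s-s_0)\Gamma_k(s)}.
\]
This gives $\sum_\pi|S_\pi(X)-S_\pi(1)|^2\ll e^{A|s_0|}N^{1+\e}$. Since $\sum h(\fb)\nr(\fb)^{-1/2-\e}\ll N^\e$, Minkowski's inequality completes the proof.\qed

\section{Proof of the main theorems}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{asymp}}\label{pf1}
Let $\beta(s)$ be $(s-1)^2$ times the Mellin transform of a function in $C_c^\infty(\R_{>0})$. Then $H(y)=\frac1{2\pi i}\int\beta(s)|y|^{s-1}ds$ has compact support on $F^\times\bsl\A^\times$. Use \eqref{unfold} on $\s=1+\eta$ and shift each term to $\s=3/4$. This gives
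\[
\int\cC'_\eta(y)H(y)\,d^\times y=\frac12\sum_{n,t}\frac1{2\pi i}\int_{(3/4)}\beta(s)I_\eta(s;P)\,ds .
\]
On the new line, \eqref{Lbound} and Lemma \ref{arch} give
\[
I_\eta(s;P)\ll_{\fm,\fn}|s|^A\prod_v(1+|\tau_v|)^{1-k_v-\delta_0+\e}
\]
uniformly in $\eta$. This is summable over $t$ even when $k_v=2$. So we may let $\eta\to0$ on the right, and Lemmas \ref{kernel} and \ref{sing} give the limit on the left. Shifting the contours for $\cC$ and $\cC^B$ in the same way, we deduce from Proposition \ref{spec} and \S4 that
\[
\int_{(3/4)}\beta(s)\cG(s)\{\II_\fn(s,\fm)-\JJ_{\rm unip}(s,\fm)-\JJ_{\rm reg}(s,\fm)\}\,ds=0 .
\]
The factor multiplying $\beta$ is continuous and of polynomial growth, and $\beta$ is arbitrary. Hence that factor vanishes on the line. Lemma \ref{conv} and analytic continuation prove Theorem \ref{main}.

For $\s\le1-\e$, Corollary \ref{asymp} follows from Lemma \ref{conv}. On a rectangle $1-\e\le\s\le3/2$, $|\operatorname{Im}s|\le T$, the difference $\II_\fn-\JJ_{\rm unip}$ is holomorphic. It is $O(\nr(\fm\fn)^A)$ there, by convexity and the lower bound for $L(1,\pi;\Ad)$. Seen from a point with $\s\le1$ and $|\operatorname{Im}s|\le T-1$, the left side of the rectangle has harmonic measure $1-O(\e)$. The two constants theorem now gives the corollary up to $\s=1$.\qed

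\smallskip
We now justify the two remarks after Theorem \ref{main}. Let $\fm=\fn=\fo$ and $\omega=1$, and take $n=1$ and a real $s\in(\uk-1,\uk)$. Since $\cZ_v\ge1$, the terms with all $\tau_v$ large are $\gg\prod\tau_v^{s-k_v}$ in absolute value. Their sum diverges. At $1-s$ these terms have the same size, by the functional equations of $L(s,\chi_\Delta)$ and $B_v$.

Next, for $\omega=1$ we have
\[
\{q^{1/2}\lambda_\pi(\fp)-q^{(1+s_v)/2}-q^{(1-s_v)/2}\}^{-1}=-q^{-(1+s_v)/2}\sum_{j\ge0}\lambda_\pi(\fp^j)q^{-js_v/2}.
\]
Since $\s+2\vartheta<\uk-1$, Lemma \ref{conv} shows that the corresponding sum of geometric sides converges for $\operatorname{Re}s_v\ge\uk-1$.

\subsection{The two main terms}
From now on $\omega=1$ and $N=\nr(\fn)$. Let $U_j$ be the polynomial with $U_j(\lambda_\pi(\fp))=\lambda_\pi(\fp^j)$. Fix $0<\eta\le1/8$. For $f=\sum_\fm a_\fm\prod_vU_{\ord_v\fm}(x_v)$ put $\|f\|=\sum|a_\fm|\nr(\fm)^{2\eta}$. At each place this norm is submultiplicative up to a constant depending on $\eta$. At one place we have $\mu_s(U_{2j})=q^{-js}$ and $\mu_s(U_{2j+1})=0$.

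For $s\in[1/2,1]$, \eqref{Z} gives $Z_e\ll(e+1)q^{(e-c)/2}$. Sorting $\pi$ by conductor and using Proposition \ref{second}, we get for both families
\begin{equation}\label{abs}
\sum|w(s,\pi)|\ll N^{1+\e},\qquad\sum|w(s,\pi)|^2\ll N^{1+\e}.
\end{equation}

\begin{prop}\label{twoterms}
For either family, large $N$ and $1/2<s\le1$,
\[
C_k\sum_{\pi\in\cF}w(s,\pi)f(\bx(\pi))=\zeta_F(2s)P_\fn(s)\{\mu_s(f)+R_\fn(s)\mu_{1-s}(f)\}+O(\|f\|N^{1-\eta+\e}),
\]
where $P_\fn(s)\gg N^{1-\e}$ and $|R_\fn(s)|\le N^{-(2s-1)/5}$. The estimates are uniform in $s$.
\end{prop}
\begin{proof}
By \eqref{abs}, $\II_\fn(s,\fm)\ll\nr(\fm\fn)^\e$. The same bound holds for $\JJ_{\rm unip}$, where near $s=1/2$ we use the maximum principle. Together with Corollary \ref{asymp} this gives
\begin{equation}\label{interp}
\II_\fn-\JJ_{\rm unip}\ll\nr(\fm\fn)^\e\min(1,\nr(\fm)/N)^{1/2}\ll N^{\e-\eta}\nr(\fm)^{2\eta}.
\end{equation}
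At $v\mid\fn$ write $u=q^{-s}$, $u'=q^{s-1}$ and $Y=q^{1-2s}$. The local factors of the two summands of $N\JJ_{\rm unip}$ are
\[
m^+(Z_e)=q^e(1+u),\qquad m^-(Z_e)=q^e\bigl(p_v(e)+p_v(e+1)\bigr).
\]
So for the full family the formula holds with
\begin{equation}\label{PR}
P_\fn=\prod_{v\mid\fn}m^+,\qquad R_\fn=\frac{\gamma(1-s)\zeta_F(2-2s)}{\gamma(s)\zeta_F(2s)}\prod_{v\mid\fn}\frac{m^-}{m^+}.
\end{equation}
The quotient in front is smooth on $[1/2,1]$ and equals $-1$ at $s=1/2$. The number of primes dividing $\fn$ is $o(\log N)$. Hence it suffices to have
\begin{equation}\label{need}
m^+\gg q^e,\qquad|m^-/m^+|\le Y^{e/3}\exp(C(2s-1))
\end{equation}
with absolute constants. For the full family, $m^-/m^+$ is $Y^{e/2}$ for even $e$, and is $Y^{(e-1)/2}(u+Y)/(1+u)\le Y^{e/2}$ for odd $e$. So \eqref{need} holds.

For the new family we sieve at each $v\mid\fn$; for $e\ge3$ compare \cite{N1}. Put $Z_e=0$ if $c(\pi_v)>e$, and $Z_0=L(s,\pi_v;\Ad)/L(1,\pi_v;\Ad)$ if $c(\pi_v)=0$. Let $\delta_e=\delta(c(\pi_v)=e)$, $x=\lambda_\pi(\fp)$ and $\rho(x)=\sum_jq^{-j}U_{2j}(x)$. Then \eqref{Z} gives
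\[
\delta_0=h_0Z_0,\qquad\frac{1-q^{-2}}{1-u/q}\,\delta_1=Z_1-h_1Z_0,\qquad\delta_0+\dots+\delta_e=Z_e-quZ_{e-1}\quad(e\ge2),
\]
where
\[
h_0=\frac{(1-u)\{(1+u)^2-ux^2\}}{1-q^{-2}}\,\rho,\qquad h_1=qu\Bigl\{(1+u)(1+u')-\frac{2x^2}{1+q}\Bigr\}\rho .
\]
Thus $\delta_e$ is a combination of the $Z_{e-i}$ with $i\le2$. The coefficient of $Z_{e-i}$ has norm $O(q^{i/2})$, and it depends on $x$ only if $i=e$. Expand $\prod_{v\mid\fn}\delta_{e_v}$ and apply \eqref{interp} at each resulting level $\fn'\mid\fn$. The total error is
\[
\ll\|f\|N^\e\sum_{\fn'\mid\fn}(N/\nr(\fn'))^{1/2}\nr(\fn')^{1-\eta}\ll\|f\|N^{1-\eta+\e}.
\]
The main terms are again given by \eqref{PR}, with local factors $m^\pm(\delta_e)$. Here $m^\pm$ are extended linearly, with $m^+(hZ_0)=\mu_s(h)$ and $m^-(hZ_0)=\mu_{1-s}(h)$.

We have $\mu_s(\rho)=(1-u/q)^{-1}$ and $\mu_s(x^2\rho)=(1+u)(1+1/q)(1-u/q)^{-1}$. It follows that $m^+(\delta_e)=(1-u^2)\nu_e$, where
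\[
(\nu_0,\nu_1,\nu_2)=\frac{(1,\ q-1,\ q^2-q-1)}{1-q^{-2}},\qquad\nu_e=q^e-q^{e-1}\quad(e\ge3).
\]
Similarly $m^-(Z_e-quZ_{e-1})=(q^e-q^{e-1})Y^{\lceil e/2\rceil}$ for $e\ge2$. The ratios $r_e=m^-(\delta_e)/m^+(\delta_e)$ are therefore given by
\begin{gather*}
r_0=\frac{(1+u)^2-u(1+u')(1+1/q)}{(1+u)(1-u'/q)},\qquad r_1=Y\frac{(1-u'^2)(1-u/q)}{(1-u^2)(1-u'/q)},\\
\nu_2r_2=\frac{q(q-1)Y}{1-u^2}-\nu_1r_1-\nu_0r_0,\qquad
r_e=\frac{Y^{\lfloor e/2\rfloor}}{1-u^2}\cdot\begin{cases}1-1/q&(e\ge4\text{ even}),\\Y-1/q&(e\ge3\text{ odd}).\end{cases}
\end{gather*}
Since $u^2\le1/q\le Y\le1$, we have $0\le r_e\le Y^{e/3}$ for $e\ge3$. The function $(1-u^2)/(1-u/q)$ decreases on $[1/q,1]$ and $u'\ge u$, so $0\le r_1\le Y$. Finally, $r_2/Y$ equals $1$ at $s=1/2$, and its derivative in $s$ is $O(q^{-1}\log q)$. This proves \eqref{need}.
\end{proof}

\subsection{Real zeros}

\begin{lem}\label{zeros}
Let $1/2<\s_0<1$. There is $\delta_1>0$ such that $L(s,\pi;\Ad)>0$ on $[\s_0,1]$ for all but $O(N^{1-\delta_1})$ representations $\pi\in\Pi(k,\fn,1)$.
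\end{lem}
\begin{proof}
This is the usual mollifier argument. Let $M_\pi(s)$ be the Dirichlet series of $1/L^\fn(s,\pi;\Ad)$, truncated at norm $N^\xi$ for a small fixed $\xi>0$. The Euler factors of that series are $1-U_2q^{-s}+U_2q^{-2s}-q^{-3s}$.

Let $\s=1/2$. We bound $\sum_\pi|M_\pi(s)|^2$ by inserting $w_\fn(1,\pi)\ge1$, expanding the square, and applying Corollary \ref{asymp} at the point $1$. The error term and the second summand of $\JJ_{\rm unip}$ contribute $O(N^{1/2+O(\xi)})$. Since $\mu_1(U_2)=1/q$, the first summand contributes
\[
\ll N^{1+\e}\prod_{q_v\le N^\xi}(1+O(q_v^{-1}))\ll N^{1+\e}.
\]
By Proposition \ref{second}, the sum $\Sigma(s)=\sum_\pi|L^\fn(s,\pi;\Ad)M_\pi(s)-1|$ is therefore $\ll N^{1+\e}e^{A|s|}$ on $\s=1/2$. On $\s=2$ it is trivially $\ll N^{1-\xi+\e}$. The three lines theorem gives $\Sigma(s)\ll N^{1+\e-\frac23\xi(\s-1/2)}$ for bounded $s$ in between.

If $L(s,\pi;\Ad)$ is not positive on $[\s_0,1]$, it has a zero there. At that zero the summand of $\Sigma$ equals $1$. By subharmonicity, its integral over the disc of radius $(\s_0-1/2)/2$ around the zero is $\gg1$. Integrating $\Sigma$ over a rectangle containing all such discs proves the lemma.
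\end{proof}

\subsection{Proof of Theorem \ref{limit}}
Let $1/2<s\le1$. All inequalities below are uniform in $s$, so those needed for (1) and (3) extend to $s=1/2$ by continuity. Put $V=\zeta_F(2s)P_\fn(1+R_\fn)$. Then
\[
V\gg P_\fn\,\frac{1-N^{-(2s-1)/5}}{2s-1}\gg N^{1-\e}.
\]
The main term in Proposition \ref{twoterms} is $V\nu(f)$, where
\begin{equation}\label{nu}
\nu=\mu_s+c\,\frac{\mu_{1-s}-\mu_s}{2s-1},\qquad|c|=\frac{(2s-1)|R_\fn|}{1+R_\fn}\le\frac{2s-1}{N^{(2s-1)/5}-1}\le\frac5{\log N}.
\end{equation}
The measure $(\mu_{1-s}-\mu_s)/(2s-1)$ has bounded total variation, and it has bounded density on each compact subset of $(-2,2)^S$. Taking $f=1$ shows that $C_k\sum w\sim V$. In particular the denominator is positive.

(1) An analytic function has exponentially decreasing coefficients in the $U_j$. So $\|f\|<\infty$ for small $\eta$, and the claim follows from \eqref{nu}.

(2) By \eqref{Zsum}, $w(s,\pi)\ge0$ whenever $L(s,\pi;\Ad)\ge0$. By Lemma \ref{zeros}, \eqref{abs} and the Cauchy--Schwarz inequality, the negative part of $\Lambda_{\fn,s}$ has mass $O(N^{-\delta_1/2+\e})$ for $s\in[\s_0,1]$. Enclose a real-valued $f$ between two polynomials whose difference has small integral, and apply (1) to both.

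(3) We use the new family. Suppose first that $S\ne\emptyset$. Choose a closed ball in $J\cap(-2,2)^S$, with center $\bx_0$ and radius $\varrho$, and put
\[
p(\bx)=1+\frac{\varrho^2-|\bx-\bx_0|^2}{16\,\#S}.
\]
Then $0\le p\le1$ on $\Omega$ outside the ball, and $p>1$ inside it. Take $f=p^M$ with $M=\lfloor\xi\log N\rfloor$ and $\xi>0$ small. Then $\|f\|$ and $\sup f$ are $N^{O(\xi)}$.

By \eqref{nu}, the measure $\nu$ has bounded total variation, and its density on the ball is $\gg1$. So $\nu(f)\gg N^{\xi'}$ for some $\xi'>0$, and Proposition \ref{twoterms} gives $\sum wf\gg N^{1+\xi'-\e}$. By \eqref{abs}, the $\pi$ with $\bx(\pi)\notin J$ contribute only $O(N^{1+\e})$. Hence
\[
\sum_{\bx(\pi)\in J}|w(s,\pi)|\gg N^{1-O(\xi)}.
\]
If $S=\emptyset$, the choice $f=1$ gives the same inequality. By \eqref{abs} and the Cauchy--Schwarz inequality, at least $N^{1-O(\xi)-\e}$ terms are non-zero. Since $\xi$ may be arbitrarily small, this proves (3).\qed

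\section{Explicit formulas of local orbital integrals}

\subsection{Finite places}
The following count of roots is of the kind that occurs in Hijikata's trace formula \cite{Hi}. It does not depend on the residue characteristic.

\begin{lem}\label{fin}
Let $P=x^2-tx+n\in\fo_v[x]$, with $n$ a unit if $v\mid\fn$, and define $\cZ_v(s;P)$ by \eqref{cZ}. Then
\[
\cZ_v=\begin{cases}
(1+q^{-s})L_v(s,\chi_\Delta)B_v&(v\nmid\fn,\ \Delta\ne0),\\
B_v&(v\mid\fn,\ \Delta\ne0),\\
(1+q^{-s})\zeta_v(2s-1)&(v\nmid\fn,\ \Delta=0),\\
\bar\omega_v(t/2)\bigl(p_v(j_v)+p_v(j_v+1)\bigr)\zeta_v(2s-1)&(v\mid\fn,\ \Delta=0).
\end{cases}
\]
Put $M=(2f+1)\max(1,q^{f(1-2\s)})$. For $v\nmid\fn$ we have $|B_v|\le M$. For $v\mid\fn$ and bounded $\s$ we have $(1-\chi q^{-s})B_v\ll_\fn M$. For $v\mid\fn$ and $\s\ge1/2$ we have $B_v\ll(f+1)q^{\min(f,e_v)-e_v\s}$, with an absolute constant.
\end{lem}
\begin{proof}
Let $\Delta\ne0$ and $E=F_v[x]/(P)$. Then $\fo_v[x]/(P)=\fo_v+\fp^f\fo_E$.

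If $E$ is a field, a root of $P$ has the form $x_0+\varpi^f\theta$, where $\varpi$ is a uniformizer of $F_v$ and $\fo_E=\fo_v[\theta]$. In the ramified case we may take $\theta$ to be a uniformizer of $E$. Taking norms gives
\[
\ord P(x)=\min\{2\ord(x-x_0),\ 2f+\delta(\chi=0)\}.
\]
If $E$ is split, then $\ord(x_1-x_2)=f$, and we take $x_0=x_1$.

In all cases, for $j\le2f+\delta(\chi=0)$, the solutions of $P(x)\equiv0\pmod{\fp^j}$ form the coset $x_0+\fp^{\lceil j/2\rceil}$. For larger $j$ there are no solutions unless $\chi=1$. If $\chi=1$, they form the two disjoint cosets $x_i+\fp^{j-f}$. When $\Delta=0$, the first description holds for all $j$, with $x_0=t/2$.

If $v\mid\fn$, the solutions are units. For $1\le h\le j$, the sum of $\bar\omega_v$ over $x_i+\fp^h$ modulo $\fp^j$ is $\bar\omega_v(x_i)q^{j-h}\delta(h\ge c(\omega_v))$. Summing over $j$ gives the formulas.

The bounds follow by estimating each term. For the second one, note that $2f<j'_v\le2f+1+e_v$. For the third, every term has the form $q^{i-js}$ with $j\ge e_v$ and $i\le\min(f,j/2)$.
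\end{proof}

\subsection{Real places}

\begin{lem}\label{arch}
Let $v$ be real, $k=k_v$, $n>0$, $\tau=t/(2\sqrt n)$ and $1/2<\s<k$. The integral
\[
\int_{\R^\times}\int_\R\Phi_{v,\eta}(\gamma_P(x,y))|y|^{s-1}dx\,d^\times y
\]
converges absolutely. The integral of the absolute value is $\ll n^{\s/2}(1+|\tau|)^{\s-k-2\eta}$, uniformly in $\eta$ and locally uniformly in $\s$. For $\eta=0$ the integral equals $n^{s/2}\cO_k(s;\tau)\Gamma(k+s-1)/\Gamma(k-1)$.
\end{lem}
\begin{proof}
By scaling we may assume $n=1$. After a shift of $x$ we have $P(x)=x^2+1-\tau^2$. Put $u=y+P(x)/y$ and $r=(u^2+\Delta)^{1/2}$. Then $2y=u+r\cos\theta$ and $2x=r\sin\theta$ for some angle $\theta$, and $dx\,d^\times y=\frac12du\,d\theta$. Moreover $|\Phi_{v,\eta}|\ll(t^2+u^2)^{-k/2-\eta}$ and $t^2+u^2=r^2+4$. For $\s>1/2$,
\[
\int_0^{2\pi}|u+r\cos\theta|^{\s-1}d\theta\ll\max(|u|,r)^{\s-1}.
\]
The remaining integral over $u$ is $O(1)$ if $|\tau|\le2$. It is $O(|\tau|^{\s-k-2\eta})$ otherwise, because then $r^2\asymp t^2+u^2$.

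For $\eta=0$ we have $\Phi_{v,0}(\gamma_P(x,y))=\frac{k-1}{4\pi}(2iy)^k\{x^2+1+(y+i\tau)^2\}^{-k}$. By \cite[6.623 (1)]{GR}, for $\operatorname{Re}p>0$,
\[
\int_\R\frac{dx}{(x^2+1+p^2)^k}=\frac{\pi}{2^{k-1}\Gamma(k)}\int_0^\infty e^{-p\xi}\xi^{k-1}J_{k-1}(\xi)\,d\xi .
\]
Take $p=|y|\pm i\tau$ according to the sign of $y$, and integrate over $y$. The result is
\[
\frac{\Gamma(k+s-1)}{\Gamma(k-1)}\int_0^\infty J_{k-1}(\xi)\cos\Bigl(\tau\xi-\frac{\pi k}2\Bigr)\xi^{-s}d\xi ,
\]
and all these integrals converge absolutely. The last one is a Weber--Schafheitlin integral. By \cite[6.699 (1), (2)]{GR} it equals \eqref{O}, the case $|\tau|=1$ following by continuity.
\end{proof}

\end{document}
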